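\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof that zero $2$-degree Tur\'an density\\ forces a vanishing order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ai, Ding, Liu and Yang proved that a $k$-uniform hypergraph with zero $2$-degree Tur\'an density has a $2$-vanishing order: its vertices can be ordered so that each pair occupies the same two positions in all edges containing it. We give a short proof of this theorem for all $k\ge3$ at once. It uses $k-1$ disjoint cycles, one random choice for each pair of vertices, and one application of McDiarmid's inequality. The design-theoretic gluing, the subsequent sparsification and the separate treatment of $k=3$ in the original proof are not needed.

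Independently of this proof, we show that the analogous statement for $\ell$-degrees, conjectured by the same authors, fails for all $k>\ell\ge3$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph (or \emph{$k$-graph}) $F$ is the limiting maximum edge density of large $k$-graphs with no copy of $F$. Few of its values are known when $k\ge3$, but the value zero is well understood: Erd\H{o}s~\cite{Erdos} showed that it is attained exactly by the $k$-partite $k$-graphs. This note concerns the structure of $F$ when edge density is replaced by a minimum degree condition on pairs.

\subsection{$\ell$-degree Tur\'an density}

Let $H$ be a $k$-graph and $1\le\ell<k$. The \emph{link} of a vertex set $S$ is $L_H(S)=\{e\setminus S:S\subseteq e\in E(H)\}$, and its \emph{degree} is $d_H(S)=|L_H(S)|$. Write $\delta_\ell(H)$ for the least degree of an $\ell$-set, and $\ex_\ell(n,F)$ for the largest value of $\delta_\ell(H)$ over $F$-free $k$-graphs $H$ on $n$ vertices. The \emph{$\ell$-degree Tur\'an density} of $F$ is
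\[
\pi_\ell(F)=\lim_{n\to\infty}\frac{\ex_\ell(n,F)}{\binom{n-\ell}{k-\ell}}.
\]
Lo and Markstr\"om~\cite{LM} proved that the limit exists. We have $\pi_1=\pi$, and for $\ell\ge2$ the role of $k$-partiteness is taken by a condition on vertex orderings.

\begin{defn}[$\ell$-vanishing order]\label{def:order}
Let $\sigma$ be an ordering of the vertices of a $k$-graph $F$. The \emph{position} of a vertex $u$ in an edge $e\ni u$ is $|\{v\in e:\sigma(v)\le\sigma(u)\}|$. We call $\sigma$ an \emph{$\ell$-vanishing order} of $F$ if, whenever two edges $e,f$ contain a common $\ell$-set $S$, every vertex of $S$ has the same position in $e$ as in $f$.
\end{defn}

Coloring each $\ell$-set that lies in an edge by its set of positions shows that this is equivalent to the definition in~\cite{ADLY}.

For $3$-graphs, Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY} (see also~\cite{DLWY}) proved that $\pi_2(F)=0$ implies zero uniform Tur\'an density. By a theorem of Reiher, R\"odl and Schacht~\cite{RRS}, the latter is equivalent to having a $2$-vanishing order. Ai, Ding, Liu and Yang extended the conclusion to every uniformity.

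\begin{theorem}[\cite{ADLY}]\label{main}
For every $k\ge3$, each $k$-graph $F$ with $\pi_2(F)=0$ has a $2$-vanishing order.
\end{theorem}

Their proof quotes~\cite{DLLWY,RRS} for $k=3$. For $k\ge4$ it builds blocks from random geometric graphs and estimates three kinds of pair degrees in them. It then glues the blocks along a design, using the theorems of Wilson and Hall. Finally it sparsifies the result in a second round of randomness and estimates the degrees again.

More is now known about zero density. King, Piga, Sales and Sch\"ulke~\cite{KPSS} and Yang, Fang and Chen~\cite{YFC} completed the characterization for $3$-graphs. Ding, Han, Jiang, Lamaison and Liu~\cite{DHJLL} gave a sufficient condition for $\pi_{k-1}(F)=0$. Lin and Zhou~\cite{LZ} characterized $\pi_\ell(F)=0$ for all $k>\ell$ by means of layered colorings. For the necessity of their condition they color vertices and pairs at random by labeled trees, developing the method of~\cite{YFC}. The ordering in a layered coloring need not itself be $2$-vanishing, since a pair may come last in one edge and first in another. We use none of these results.

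\subsection{Our results}

Our main contribution is a short proof of Theorem~\ref{main}, given in Section~\ref{sec:main}. It treats all $k\ge3$ together, and the only tool it quotes is McDiarmid's inequality.

Ai, Ding, Liu and Yang~\cite{ADLY} conjectured that $\pi_\ell(F)=0$ forces an $\ell$-vanishing order for $\ell\ge3$ as well. In Section~\ref{sec:higher} we show that the theorem does not extend in this way. We are not aware of an earlier statement of this fact. It plays no part in the proof of Theorem~\ref{main}.

\begin{proposition}\label{higher}
For all $k>\ell\ge3$, there is a $k$-graph $F$ with $\pi_\ell(F)=0$ and no $\ell$-vanishing order.
\end{proposition}

\subsection{Proof idea}

As in~\cite{ADLY}, we construct $k$-graphs of large minimum $2$-degree in which every small subhypergraph has a $2$-vanishing order. Take $k-1$ vertex classes and consider the $k$-sets that meet all of them. If the classes are ordered one after another, the position of a vertex in such a set depends on only two things: which class is met twice, and, for a vertex of that class, on which side of it the other vertex lies. We let every pair decide these two things for itself, at random, and keep the $k$-sets that obey all their pairs.

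In a linearly ordered class, a vertex near an end has few vertices on one side, so some degrees would be small. We therefore arrange each class in a cycle, and a pair chooses a short arc instead of a side. A small vertex set leaves a gap in each cycle. Once the cycles are cut at these gaps, an arc determines a side.

Several of these ingredients are borrowed. Random arcs on a cycle and the cut at a gap come from~\cite{DLWY,DLLWY}. They are also used in~\cite{ADLY}, with edges that meet one class twice. Keeping the $k$-sets that agree with a random coloring of pairs is the familiar palette method~\cite{Reiher,RRS}, and similar colorings are analyzed by vertex exposure in~\cite{ADLY,LZ}. The new step is that \emph{a pair also chooses which class is met twice}. This lets all $k-1$ shapes of edges live on the same $k-1$ classes without conflict, so nothing has to be glued or separated afterwards.

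\section{Locally $2$-vanishing hypergraphs: Proof of Theorem~\ref{main}}\label{sec:main}

We prove the following statement, which was obtained in~\cite{ADLY} for $k\ge4$.

\begin{theorem}\label{local}
For all integers $k\ge3$ and $m\ge2$, there are $\gamma>0$ and arbitrarily large $k$-graphs $H$ such that
\begin{enumerate}[label=\rm(\textbf{A\arabic*})]
\item\label{A1} $\delta_2(H)\ge\gamma|V(H)|^{k-2}$;
\item\label{A2} every subhypergraph of $H$ with at most $m$ vertices has a $2$-vanishing order.
\end{enumerate}
\end{theorem}

We need one standard inequality.

\begin{lemma}[McDiarmid's inequality, \cite{McD}]\label{mcd}
Let $Z$ be a real function of at most $N$ independent random variables, and suppose that changing any one variable changes $Z$ by at most $c$. Then for every $\lambda>0$,
\[
\mathbb P(Z\le\mathbb EZ-\lambda)\le\exp\left(-\frac{2\lambda^2}{Nc^2}\right).
\]
\end{lemma}

\subsection{Arcs and types}

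Let $q$ be a large integer, and put $n=qm+1$ and $N=(k-1)n$. Our $N$ vertices form disjoint \emph{classes} $V_1,\dots,V_{k-1}$, each a copy of $\mathbb Z_n$ viewed as a cycle. For $u\in V_i$, the \emph{arcs of $u$} are the $m$ sets
\[
\{u+jq+1,\ u+jq+2,\ \dots,\ u+jq+q\},\qquad 0\le j<m.
\]
They partition $V_i\setminus\{u\}$ into paths of $q$ vertices each.

A \emph{candidate} is a $k$-set that meets every class. It meets exactly one class twice. We call this class \emph{doubled}, and we call the candidate's two vertices in it \emph{partners}. For a pair $p$ contained in a candidate $e$, the \emph{type of $e$ at $p$} records
\begin{itemize}
\item the doubled class of $e$, and
\item if exactly one vertex $u$ of $p$ lies in that class, the arc of $u$ that contains the partner of $u$.
\end{itemize}
The \emph{types at $p$} are those arising in this way from candidates containing $p$. Put $r=2m+k-3$.

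\begin{lemma}\label{types}
At every pair $p$ there are at least one and at most $r$ types, and each is the type of at least $qn^{k-3}$ candidates containing $p$.
\end{lemma}

\begin{proof}
If $p$ lies inside a class, there is one type, with $n^{k-2}$ candidates. Otherwise, there are $2m$ types whose doubled class meets $p$, each with $qn^{k-3}$ candidates. There are also $k-3$ types whose doubled class misses $p$, each with $\binom n2n^{k-4}\ge qn^{k-3}$ candidates.
\end{proof}

\subsection{The random hypergraph: Proof of Theorem~\ref{local}}

\begin{proof}[Proof of Theorem~\ref{local}]
Let every pair $p$ choose one of the types at $p$, uniformly and independently. The edges of $H$ are the candidates $e$ that have the chosen type at every pair $p\subseteq e$. Set
\[
\gamma=\frac{1}{4m\,(k-1)^{k-2}\,r^{\binom k2}}.
\]

\noindent\textbf{Verifying \ref{A1}.}
Fix a pair $p$ and condition on its choice. By Lemma~\ref{types}, at least $qn^{k-3}$ candidates have the chosen type at $p$. Each of them is an edge with probability at least $r^{-\binom k2}$, because its other pairs choose independently. Since $q\ge n/(2m)$,
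\[
\mathbb E\,d_H(p)\ge qn^{k-3}r^{-\binom k2}\ge2\gamma N^{k-2}.
\]
List the vertices as $v_1,\dots,v_N$ with $p=\{v_1,v_2\}$. For $3\le j\le N$, let $X_j$ consist of the choices of the pairs $\{v_i,v_j\}$ with $i<j$. These variables are independent and determine $d_H(p)$. Changing $X_j$ affects only candidates containing $v_j$, so it changes $d_H(p)$ by at most $N^{k-3}$. Lemma~\ref{mcd} gives
\[
\mathbb P\left(d_H(p)\le\gamma N^{k-2}\right)\le e^{-2\gamma^2N}.
\]
This holds whatever $p$ chose. As there are fewer than $N^2$ pairs, \ref{A1} holds with positive probability for all large $q$.

\medskip
\noindent\textbf{Verifying \ref{A2}.}
This property holds for every outcome. Let $F\subseteq H$ have vertex set $W$ with $|W|\le m$, and consider a class $V_i$ that meets $W$. Pick a vertex of $W\cap V_i$. Its $m$ arcs contain at most $m-1$ vertices of $W$ in total, so one of them, say $G_i$, misses $W$. Deleting $G_i$ from the cycle $V_i$ leaves a path, and we order $W\cap V_i$ along this path. Placing the classes in the order $V_1,\dots,V_{k-1}$ gives an ordering $\sigma$ of $W$. We claim that
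\begin{equation}\label{side}
\text{for $u\in W$, no arc of $u$ contains vertices of $W$ on both sides of $u$ in $\sigma$.}
\end{equation}
Indeed, let $u,v,w\in W\cap V_i$ with $\sigma(v)<\sigma(u)<\sigma(w)$. Of the two paths from $v$ to $w$ in the cycle $V_i$, one contains $u$. The other contains $G_i$, and so has more than $q$ vertices. An arc of $u$ is a path on $q$ vertices that avoids $u$, so it cannot contain both $v$ and $w$.

Now let $e,f$ be edges of $F$ containing a common pair $p$, and let $u\in p\cap V_i$. The two edges have the same type at $p$, and hence the same doubled class $V_d$. If $i<d$, then $u$ has position $i$ in both edges. If $i>d$, it has position $i+1$ in both. If $i=d$, its position is $i$ or $i+1$ according as it precedes or follows its partner. In this case the partners of $u$ in $e$ and $f$ either coincide (when $p\subseteq V_d$) or lie in the same arc of $u$ (by the definition of type). By~\eqref{side} they are on the same side of $u$. Thus $u$ always has the same position in $e$ and $f$, and $\sigma$ is a $2$-vanishing order of $F$.
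\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $F$ has no $2$-vanishing order, and apply Theorem~\ref{local} with $m=|V(F)|$. The resulting $k$-graphs are $F$-free by~\ref{A2}, so \ref{A1} gives $\pi_2(F)\ge\gamma>0$.
\end{proof}

\section{Higher degrees: Proof of Proposition~\ref{higher}}\label{sec:higher}

The obstruction for $\ell\ge3$ is that a triple can confine a vertex to the interval between two of its members. We use the Erd\H{o}s--Szekeres theorem~\cite{ES}, that any sequence of more than $(h-1)^2$ distinct numbers has a monotone subsequence of length $h$. We also use Ramsey's theorem~\cite{Ramsey}, that any $2$-coloring of the $h$-subsets of a sufficiently large set has a monochromatic subset of any prescribed size.

The embedding below combines Ramsey's theorem with intersections of dense links, in the manner of~\cite{DLLWY,DHJLL}. It could be replaced by an appeal to the characterization in~\cite{LZ}.

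\begin{proof}[Proof of Proposition~\ref{higher}]
It suffices to treat $\ell=3$. Indeed, given a $(k-\ell+3)$-graph $F$ that works for $\ell=3$, add one fixed set of $\ell-3$ new vertices to all its edges. The resulting $k$-graph has zero $\ell$-degree Tur\'an density, as one sees by finding $F$ in the link of an $(\ell-3)$-set of the host. An $\ell$-vanishing order of it would restrict to a $3$-vanishing order of $F$.

So let $\ell=3$ and $k\ge4$, and put $s=k-2$ and $t=9s^2$. The \emph{blocks} of a set of $3h$ integers are its three smallest elements, its next three, and so on. We build $F$ from the vertex set $[t]=\{1,\dots,t\}$ in two steps.
\begin{itemize}
\item For each triple $T=\{a<b<c\}\subseteq[t]$, add an edge $e_T$ consisting of $T$ and $k-3$ new vertices. Fix one of the new vertices, $w_T$, and put $T^*=\{a,c,w_T\}$.
\item For each $3s$-set $X\subseteq[t]$, with blocks $T_1,\dots,T_s$, add a set $Z_X$ of $k-3$ new vertices and the $s$ edges $T_i^*\cup Z_X$.
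\end{itemize}

\noindent\textbf{Verifying that $F$ has no $3$-vanishing order.}
Suppose that $\sigma$ is such an order. By the Erd\H{o}s--Szekeres theorem, $\sigma$ is monotone on some $3s$-set $X\subseteq[t]$. Let its blocks be $T_i=\{a_i<b_i<c_i\}$. The edge $e_{T_i}$ has a vertex outside $T_i^*$ lying between $a_i$ and $c_i$ in $\sigma$, namely $b_i$. The vertices of $T_i^*$ have the same positions in $e_{T_i}$ and in $T_i^*\cup Z_X$, so some vertex of $Z_X$ also lies between $a_i$ and $c_i$. These $s$ intervals are pairwise disjoint, whereas $|Z_X|=s-1$, a contradiction.

\medskip
\noindent\textbf{Verifying that $\pi_3(F)=0$.}
Fix $\varepsilon>0$ and take integers $n\gg M\gg h\gg k,1/\varepsilon$. Let $H$ be a $k$-graph on $[n]$ with $\delta_3(H)\ge\varepsilon\binom n{k-3}$. Only $O(n^{k-4})$ sets of size $k-3$ meet a given bounded set. Hence we can greedily choose an edge $e_T\supseteq T$ for each triple $T\subseteq[M]$, with the sets $e_T\setminus T$ disjoint from each other and from $[M]$. Define $w_T$ and $T^*$ as above.

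Call a $3s$-set $X\subseteq[M]$ with blocks $T_1,\dots,T_s$ \emph{good} if
\[
\left|L_H(T_1^*)\cap\dots\cap L_H(T_s^*)\right|\ge\frac{\varepsilon^s}{2}\binom n{k-3}.
\]
Every $3h$-subset of $[M]$ contains a good set. To see this, let $Y$ count its blocks $T$ for which $L_H(T^*)$ contains a given uniformly random $(k-3)$-subset of $[n]$. Then $\mathbb EY\ge\varepsilon h$, so by convexity
\[
\mathbb E\binom Ys\ge\binom{\varepsilon h}{s}\ge\frac{\varepsilon^s}{2}\binom hs.
\]
By averaging, some $s$ of the $h$ blocks form a good set.

Ramsey's theorem now gives a $t$-subset of $[M]$ all of whose $3s$-subsets $X$ are good. For each such $X$ in turn, choose $Z_X$ from the corresponding intersection of links, avoiding all vertices used so far. This yields a copy of $F$ in $H$.
\end{proof}

\section{Concluding remarks}

The hypergraph in Theorem~\ref{local} depends on $F$ only through $k$ and $m=|V(F)|$. The proof therefore also shows that a finite family of $k$-graphs with zero $2$-degree Tur\'an density has a member with a $2$-vanishing order.

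For fixed $k$, our $\gamma$ has order $m^{-\binom k2-1}$, and we have not tried to optimize it. Some dependence on $m$ is necessary, since there are $k$-graphs with no $2$-vanishing order and arbitrarily small $\pi_2$~\cite{ADLY}.

\begin{problem}
For fixed $k\ge3$, determine the order of magnitude of the least value of $\pi_2(F)$ over $m$-vertex $k$-graphs $F$ with no $2$-vanishing order.
\end{problem}

\end{document}
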